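\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ssection}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\Int{Int}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\I{{\mathbb I}}
\newcommand\bG{{\mathbf G}}
\newcommand\FF{{\mathcal F}}
\newcommand\KK{{\mathcal K}}
\newcommand\LL{{\mathcal L}}
\newcommand\TT{{\mathcal T}}
\newcommand\DD{{\mathcal D}}
\newcommand\MM{{\mathcal M}}
\newcommand\WW{{\mathcal W}}
\newcommand\CC{{\mathcal C}}
\newcommand\ca{\boldsymbol{\Pi}^1_1}
\newcommand\pca{\boldsymbol{\Sigma}^1_2}
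\newcommand\borm[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand\bora[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand\Gd{\boldsymbol{G}_\delta}
\newcommand\cat{{}^\frown}
\newcommand\wo{\omega}
\newcommand\oi[1]{\mathopen]#1\mathclose[}
\newcommand\oc[1]{\mathopen]#1]}

\begin{document}

\title[Closed zero-dimensional subsets of planar spaces]{The exact descriptive complexity of the set of closed zero-dimensional subsets of some planar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF_0(X)$ be the set of closed zero-dimensional subsets of a space $X$, and let $\I=[0,1]$. For every countable ordinal $\xi\geq2$ we compute the maximum complexity of $\FF_0(X)$ when $X$ ranges over the $\borm\xi$ subsets of $2^\wo\times\I$: it is the class $\Game(\bora{1+\xi}\wedge\borm3)$. For finite $\xi$ this is strictly above the lower bound $\Game\bora\xi$ of Debs and Saint Raymond, and it follows that their $\pca$-complete example cannot be replaced by a Borel subset of $2^\wo\times\I$. We also prove that $\FF_0(\I^n\setminus\Q^n)$ is $\Game\bora2$-complete for all $n\geq2$, which answers a question of E.~Pol and R.~Pol.
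\end{abstract}

\maketitle

\section{Introduction}

For a separable metrizable space $X$ let $\FF(X)$ be the hyperspace of its closed subsets, and let $\FF_0(X)$ consist of the zero-dimensional ones. The set $\FF_0(X)$ is $\Gd$ when $X$ is compact, but E.~Pol and R.~Pol \cite{PP} found that it is co-analytic and not Borel when $X$ is the product of $\I=[0,1]$ with the irrationals. A systematic study was made by Debs and Saint Raymond \cite{DS}. They showed that $\FF_0(X)$ is $\pca$ for every analytic $X$, and $\pca$-complete for a certain analytic subset of $2^\wo\times\I$. For Borel spaces they obtained lower bounds in terms of the game operator $\Game$ (see \ref{games}): the set $\FF_0(X)$ is $\Game\bora\xi$-hard for some $\borm\xi$ subset $X$ of $2^\wo\times\I$ if $\xi\geq3$, and of $2^\wo\times\I^2$ if $\xi=2$. They asked whether $\I$ suffices for $\xi=2$ too, and whether their analytic example can be made Borel.

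Our main result gives the exact maximum at each rank. Let $\Lambda_\xi=\bora{1+\xi}\wedge\borm3$ be the class of all intersections of a $\bora{1+\xi}$ set with a $\borm3$ set. Thus $\Lambda_2$ is the class of differences of two $\bora3$ sets, $\Lambda_\xi=\bora{\xi+1}$ for $3\leq\xi<\wo$, and $\Lambda_\xi=\bora\xi$ for $\xi\geq\wo$.

\begin{theorem}\label{main}
Let $\xi\geq2$ be a countable ordinal.

a) For every $\borm\xi$ set $X\subset2^\wo\times\I$ the set $\FF_0(X)$ is in $\Game\Lambda_\xi$.

b) For some $\borm\xi$ set $X\subset2^\wo\times\I$ the set $\FF_0(X)$ is $\Game\Lambda_\xi$-complete.
\end{theorem}

So in $2^\wo\times\I$ the bound $\Game\bora\xi$ is optimal if and only if $\xi$ is infinite, and Polish subspaces already go beyond $\Game\bora3$. By Borel determinacy part a) also yields:

\begin{corollary}\label{delta}
If $X\subset2^\wo\times\I$ is Borel then $\FF_0(X)$ is $\boldsymbol\Delta^1_2$, hence not $\pca$-complete.
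\end{corollary}

The same methods apply to two classical spaces. Pol and Pol asked whether $\FF_0(\I^2\setminus\Q^2)$ is co-analytic (see the introduction of \cite{DS}). The closest result we know of is \cite[Theorem 1.4]{DS}, by which $\FF_0(\I^5\setminus\Q^5)$ is $\Game\bora2$-hard. Since $\Game\bora2$ contains all analytic sets, the next theorem gives a negative answer.

\begin{theorem}\label{cube}
For every $n\geq2$ the set $\FF_0(\I^n\setminus\Q^n)$ is $\Game\bora2$-complete.
\end{theorem}

The second one is the complete Erd\H os space $\mathfrak E$, made of the vectors of $\ell^2$ with all coordinates in $\{0\}\cup\{1/k:k\geq1\}$. In \cite[5.8]{DS} the set $\FF_0(\mathfrak E)$ is shown to be $\ca$-hard, and its exact class is left open.

\begin{theorem}\label{erdos}
The set $\FF_0(\mathfrak E)$ is $\ca$-complete.
\end{theorem}

Finally, a variant of the construction behind Theorem \ref{cube} shows that in Corollary \ref{delta} one cannot replace $2^\wo\times\I$ by $\I^2$. For connectedness, examples complete at the second projective level were found in Euclidean spaces in \cite{DS2}.

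\begin{theorem}\label{plane}
There is a Polish space $X\subset\R^2$ such that $\FF_0(X)$ is $\pca$-complete.
\end{theorem}

The natural game expressing that a subset of $2^\wo\times\I$ is zero-dimensional has a co-analytic win condition. The main step toward Theorem \ref{main}.a) is a priority argument which replaces it by a Borel game. All our lower bounds come from one self-similar construction, applied to planar sets that we call \emph{frames}. From \cite{DS} we borrow three devices: adding a countable set to make a reduction continuous, placing the strategies of one player in the zero-dimensional factor, and using countable dense homogeneity to move a countable remainder into the rational points.

\section{General notions and notations}

All spaces are separable and metrizable. We refer to \cite{Ke} and \cite{Mo} for Descriptive Set Theory. Sections of a subset $E$ of a product are written $E(x)$ or $E(x,y)$, and $[s]$ is the set of infinite extensions of a finite sequence $s$. A set is \emph{$\Gamma$-hard} if every $\Gamma$ subset of $2^\wo$ is reducible to it by a continuous mapping, and \emph{$\Gamma$-complete} if in addition it is in $\Gamma$.

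\begin{ssection}\label{dim}{\bf Dimension zero:}
We count the empty set as zero-dimensional. A \emph{colouring} of a space is a continuous mapping into $\{0,1\}$. We use two classical facts \cite[1.3.1 and 1.2.11]{En}.

\smallskip
a) \emph{(Sum theorem) A space which is a countable union of closed zero-dimensional subsets is zero-dimensional.}

b) \emph{If $A,B$ are disjoint closed subsets of a space and $F$ is a zero-dimensional subset, there are disjoint open sets $U\supset A$ and $V\supset B$ with $F\subset U\cup V$.}

\smallskip\noindent
By b), a colouring of a closed subset of a zero-dimensional space extends to the whole space.
\end{ssection}

\begin{ssection}{\bf Hyperspaces:}
As in \cite{DS} we fix a compact space $\hat X\supset X$ and identify each $F\in\FF(X)$ with its closure, an element of the space $\KK(\hat X)$ of compact subsets of $\hat X$. The topologies obtained on $\FF(X)$ in this way are called \emph{admissible}. The space $\FF(X)$ is analytic if $X$ is analytic, and Polish if $X$ is Polish. For $O$ open in $X$, the set $\{F:F\cap O=\emptyset\}$ is closed in $\FF(X)$. Our results hold for every admissible topology. The following lemma is a variant of \cite[Corollary 3.4]{DS}.
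\end{ssection}

\begin{lemma}\label{red}
If $F$ is a closed subset of $2^\wo\times X$ then the set of all $\alpha$ such that $F(\alpha)$ is zero-dimensional is reducible to $\FF_0(X)$.
\end{lemma}

\begin{proof}
Fix a metric on $\hat X$. For $s\in2^n$ choose a finite $2^{-n}$-dense subset $E_s$ of $\bigcup_{\alpha\in[s]}F(\alpha)$, and put $\Phi(\alpha)=F(\alpha)\cup\bigcup_nE_{\alpha|n}$. Since $F$ is closed, any limit in $X$ of points of $E_{\alpha|n}$ with $n\to\infty$ lies in $F(\alpha)$; so $\Phi(\alpha)\in\FF(X)$. If $\alpha|n=\beta|n$ then each point of $\Phi(\alpha)$ is within $2^{-n}$ of $\Phi(\beta)$, hence $\Phi$ is continuous. By the sum theorem $\Phi(\alpha)$ is zero-dimensional if and only if $F(\alpha)$ is.
\end{proof}

If $\Phi:2^\wo\to\FF(X)$ is continuous then $\{(\alpha,x):x\in\Phi(\alpha)\}$ is closed. So by the lemma the hardness of $\FF_0(X)$ does not depend on the admissible topology, and passes to any space containing $X$ as a closed subset.

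\begin{ssection}\label{games}{\bf Games:}
For $A\subset\wo^\wo$ let $\bG_A$ be the game in which Players I and II play integers in turn, and Player I wins if the run is in $A$. For $Z$ Polish and $B\subset Z\times\wo^\wo$ put
$$\Game B=\{z\in Z:\text{ Player I has a winning strategy in }\bG_{B(z)}\},$$
and let $\Game\Gamma=\{\Game B:B\in\Gamma\}$. Moves taken from other countable sets are coded by integers. We fix an enumeration $(p_n)$ of the set $\wo^{<\wo}$ of \emph{positions} in which each position comes after its proper initial segments. A strategy, for either player, is then an element $\sigma\in\wo^\wo$, which prescribes the move $\sigma(n)$ at $p_n$. The run produced by $\sigma$ and $\tau$ is denoted by $\sigma\star\tau$.

Let $\Gamma$ be $\bora\xi$ or $\Lambda_\xi$, with $\xi\geq2$. The class $\Game\Gamma$ contains the analytic sets. It is closed under countable intersections, since Player II can be asked to select the game to be played. As $\Gamma$ has a universal set, there is $B\subset2^\wo\times\wo^\wo$ in $\Gamma$ such that $\Game B$ is $\Game\Gamma$-complete (see the proof of \cite[Lemma 7.2]{DS}), and $\Game\Gamma$ is not self-dual. By Borel determinacy the dual class of $\Game\Gamma$ is $\Game\check\Gamma$. Hence $\Game\Gamma\subset\boldsymbol\Delta^1_2$, and the classes $\Game\bora\xi$ increase strictly.
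\end{ssection}

\begin{ssection}\label{scheme}{\bf A scheme of intervals:}
We fix intervals $I_s=[a_s,b_s]$ of length at most $2^{-|s|}$, for $s\in\wo^{<\wo}$, such that $I_\emptyset=[-\frac14,\frac14]$ and
$$a_s<a_{s\cat0}<b_{s\cat0}<a_{s\cat1}<b_{s\cat1}<\cdots,\qquad c_s:=\sup_jb_{s\cat j}<b_s.$$
For $\beta\in\wo^\wo$ let $\theta(\beta)$ be the point of $\bigcap_nI_{\beta|n}$; the mapping $\theta$ is an embedding. The points $a_s,b_s,c_s,\theta(\beta)$ form a compact set in which all the $a_s$ and $b_s$ are isolated.
\end{ssection}

\section{An upper bound when $X$ is a Borel subset of $2^\wo\times\I$}

By a \emph{rational interval} we mean a non-trivial closed subinterval of $\I$ with rational endpoints. The length of $J$ is denoted by $|J|$.

\begin{definition}
Let $F\subset2^\wo\times\I$ and let $J$ be a rational interval. A \emph{barrier for $F$ in $J$} is a family $(J_s)_{s\in2^{<\wo}}$ of rational subintervals of $J$, decreasing along each branch, such that $F(x)\cap\bigcap_nJ_{x|n}=\emptyset$ for all $x\in2^\wo$. It is \emph{dyadic} if the endpoints of each $J_s$ are among the points which divide $J$ into $2^{|s|}$ equal parts, endpoints of $J$ included.
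\end{definition}

\begin{lemma}\label{barrier}
For $F\subset2^\wo\times\I$ the following are equivalent:

(i) $F$ is zero-dimensional.

(ii) $F$ has a dyadic barrier in every rational interval.

(iii) $F$ has a barrier in every rational interval.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii): Let $J=[l,r]$. By \ref{dim}.b) there are disjoint open sets $U\supset2^\wo\times[0,l]$ and $V\supset2^\wo\times[r,1]$ which cover $F$. Starting from $J_\emptyset=J$, choose $J_s=[l_s,r_s]$ minimal among the subintervals of its predecessor which have endpoints of the required form and satisfy $[s]\times\{l_s\}\subset U$ and $[s]\times\{r_s\}\subset V$. Suppose that $t\in F(x)\cap\bigcap_nJ_{x|n}$ and, by symmetry, that $(x,t)\in U$. There is $\varepsilon>0$ such that $[x|n]\times[t,t+\varepsilon]\subset U$ for large $n$, and then $r_{x|n}>t+\varepsilon$. For large $n$ some division point $d$ lies in $\oc{t,t+\varepsilon}$, and $[d,r_{x|n}]$ contradicts the minimality of $J_{x|n}$.

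(iii)$\Rightarrow$(i): Given a barrier in $[l,r]$, the relatively open sets
$$\{(x,t)\in F:\exists n,\ t<\min J_{x|n}\}\quad\text{and}\quad\{(x,t)\in F:\exists n,\ t>\max J_{x|n}\}$$
form a partition of $F$. The first contains all points of $F$ with $t<l$, and the second all those with $t>r$. These clopen sets, together with the sets $F\cap([s]\times\I)$, generate the topology of $F$.
\end{proof}

A barrier is a winning strategy in an obvious game. Its win condition involves all points of the limit interval, and so is only co-analytic when $F$ is Borel. We show that it is enough to test the two endpoints and countably many points proposed by the opponent.

\begin{theorem}\label{upper}
Let $Z$ be a Polish space and let $E\subset Z\times2^\wo\times\I$ be $\borm\xi$, with $\xi\geq2$. Then $\{z\in Z:E(z)\text{ is zero-dimensional}\}$ is in $\Game\Lambda_\xi$.
\end{theorem}

\begin{proof}
We may assume $E\neq\emptyset$. Fix a continuous mapping $h$ from a $\Gd$ subset of $2^\wo$ onto $E$. Say that $u\in2^\wo$ \emph{names} $e\in E$ if some tail $(u(k),u(k+1),\dots)$ of $u$ belongs to $h^{-1}(e)$. The names of any given point are dense in $2^\wo$. Let $\Omega=(2^\wo)^\wo$, and for $w=(w_i)_i\in\Omega$ let $\pi_i(w)=(w_0,\dots,w_{i-1})$.

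Fix a rational interval $J$. For $z\in Z$ consider the following game $\bG(z)$. Player I plays rational intervals $J\supset J_0\supset J_1\supset\cdots$. Player II answers $J_n$ by the digit $x(n)$ of some $x\in2^\wo$ and by one digit of some $w\in\Omega$, the digits of $w$ being listed in a fixed order. Setting $[l,r]=\bigcap_nJ_n$, Player I wins if:

\smallskip
(W1) \ $l\notin E(z,x)$ and $r\notin E(z,x)$;

(W2) \ no $w_i$ names a point of $\{z\}\times\{x\}\times[l,r]$.

\smallskip\noindent
Since $l$ and $r$ are first Baire class functions of the run, (W1) is a $\bora{1+\xi}$ condition on $z$ and the run. That a given tail of a given $w_i$ is mapped by $h$ into $\{z\}\times\{x\}\times[l,r]$ is a $\Gd$ condition, so (W2) is $\borm3$. Hence the set of all $z$ such that Player I wins $\bG(z)$ is in $\Game\Lambda_\xi$. By Lemma \ref{barrier} it remains to prove that he does so if and only if $E(z)$ has a barrier in $J$.

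A barrier gives a winning strategy which ignores $w$. Conversely fix a winning strategy for Player I. For $s\in2^n$ and $w\in\Omega$ let $J(s,w)$ be its answer to $s$ and the first $n$ digits of $w$, and put $J(x,w)=\bigcap_nJ(x|n,w)$. We define nonempty clopen sets $H_s\subset\Omega$, decreasing along branches, and we let $J_s$ be the convex hull of the finitely many intervals $J(s,w)$ with $w\in H_s$.

Enumerate $\Q$ as $(q_i)$ and put $O_i(s)=\{w:q_i\notin J(s,w)\}$. These sets are clopen and increase along branches. Say that $i$ is \emph{ready} at $s$ if
$$H_s\not\subset O_i(s)\quad\text{and}\quad\pi_i\bigl(H_s\cap O_i(s)\bigr)=\pi_i(H_s).$$
Let $H_\emptyset=\Omega$, and define $H'=H_{s\cat0}=H_{s\cat1}$ by the first rule which applies:

\smallskip
(R1) If $|J(s,w)|\leq\frac12|J_s|$ for some $w\in H_s$, choose such a $w$ and let $H'=\{w'\in H_s:J(s,w')=J(s,w)\}$.

(R2) If some $i$ is ready at $s$, take the least one and let $H'=H_s\cap O_i(s)$. We then say that $i$ \emph{acts}.

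(R3) Let $H'=H_s$.

\smallskip
To see that $(J_s)$ is a barrier fix $x\in2^\wo$, and put $H=\bigcap_nH_{x|n}$ and $[l,r]=\bigcap_nJ_{x|n}$. Note that $J(x,w)\subset[l,r]$ for all $w\in H$.

\begin{claim}\label{ends}
There are $w^-,w^+\in H$ with $\min J(x,w^-)=l$ and $\max J(x,w^+)=r$. Hence $l,r\notin E(z,x)$.
\end{claim}

\begin{proof}
The compact sets $\{w\in H_{x|n}:\min J(x|n,w)\leq l\}$ are nonempty and decrease. Take $w^-$ in their intersection, find $w^+$ in the same way, and apply (W1).
\end{proof}

\begin{claim}\label{inside}
The set $E(z,x)$ does not meet $\oi{l,r}$.
\end{claim}

\begin{proof}
Suppose that $t\in E(z,x)$ and $l<t<r$. Each use of (R1) divides $|J_s|$ by at least $2$, so this rule is used only finitely often along $x$. It follows that for every $w\in H$ the interval $J(x,w)$ has length at least $\frac12(r-l)$, hence contains the midpoint $m$ of $[l,r]$. By symmetry assume $t\leq m$, and fix $i$ with $l<q_i<t$.

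An index which has acted is never ready again along $x$. So there is $n_0$ such that at the nodes $x|n$ with $n\geq n_0$ rule (R1) is not used and no index $j\leq i$ acts. The action of an index $j>i$ does not change the image under $\pi_{i+1}$. By compactness we get
$$\pi_{i+1}(H)=\pi_{i+1}(H_{x|n})\quad\text{for all }n\geq n_0.$$
In particular $\pi_{i+1}(H)$ is clopen. Write it as a finite union of nonempty clopen products $U_k\times V_k\subset(2^\wo)^i\times2^\wo$, and choose in each $V_k$ a name $u_k$ of $(z,x,t)$. Then
$$H^*=\{w\in H:w_i=u_k\text{ for some }k\}$$
is compact and $\pi_i(H^*)=\pi_i(H)$.

Let $w\in H^*$. By (W2) the interval $J(x,w)$ omits $t$; as it contains $m$, it omits $q_i$. So the open sets $O_i(x|n)$ cover $H^*$, and $H^*\subset O_i(x|n)$ for some $n\geq n_0$. For this $n$,
$$\pi_i\bigl(H_{x|n}\cap O_i(x|n)\bigr)\supset\pi_i(H^*)=\pi_i(H_{x|n}).$$
Moreover $q_i\in[l,m]\subset J(x,w^-)$, so $w^-\in H_{x|n}\setminus O_i(x|n)$. Thus $i$ is ready at $x|n$ and some index $j\leq i$ acts there, against the choice of $n_0$.
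\end{proof}

By the two claims $(J_s)$ is a barrier for $E(z)$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.a) and of Corollary \ref{delta}]
Let $Z=\KK(\hat X)$. The set $E=\{(K,y)\in Z\times X:y\in K\}$ is closed in $Z\times X$, hence $\borm\xi$ in $Z\times2^\wo\times\I$. Now $\FF_0(X)$ is the intersection of the analytic set $\FF(X)$ with the set given by Theorem \ref{upper}. So it is in $\Game\Lambda_\xi\subset\boldsymbol\Delta^1_2$.
\end{proof}

\section{Frames}

In this section we turn the problem of separating two points in a planar set into a problem of dimension. Let $R=[-1,1]^2$. We call $e_0=(0,-1)$ and $e_1=(0,1)$ the \emph{poles}.

\begin{definition}
A \emph{frame} is a set $S=Y\cup\bigcup\LL$, with closure $T\subset\Int R\cup\{e_0,e_1\}$, where:

-- $\LL$ is a nonempty countable family of pairwise disjoint open line segments, the \emph{walls}, each of which is relatively open in $T$;

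-- $Y$ is zero-dimensional, contains the poles, and meets no wall.

\noindent The frame is \emph{vertical} if all walls are vertical and the projection of $T$ on the first axis is Lebesgue null. A set $N\subset\LL$ is a \emph{cut} if some colouring of $S\setminus\bigcup N$ separates the poles. Any superset of a cut is a cut.
\end{definition}

\begin{ssection}{\bf The space generated by a frame:}
Divide each wall into closed segments, the \emph{edges}, by a doubly infinite sequence of \emph{vertices} tending to its two ends. We do this so finely that the edges of all walls, enumerated as $(E_i)_{i\in\wo}$, have lengths at most $1$ and tending to $0$. Let $T_0$ be the compact set obtained by removing from $T$ the edges without their ends. Let $Y_0\subset T_0$ consist of $Y$ and the vertices. Since $Y$ is closed in $Y_0$, the set $Y_0$ is zero-dimensional.

Choose $\delta_i>0$ with $\sum_i\delta_i\leq\frac12$ and with $2\delta_i$ less than the distance from $E_i$ to $(T\setminus L)\cup\partial R$, where $L$ is the wall containing $E_i$. Let $R_i$ be the closed rectangle with median $E_i$ and width $2\delta_i$. These rectangles lie in $\Int R$, have disjoint interiors, and satisfy $R_i\cap T=E_i$. Let $\phi_i$ be an affine bijection from $R$ onto $R_i$ which sends the poles to the ends of $E_i$. It is $\frac12$-Lipschitz.

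For $s\in\wo^n$ put $\phi_s=\phi_{s(0)}\circ\dots\circ\phi_{s(n-1)}$. We call $R_s=\phi_s(R)$ a \emph{cell} of generation $n$, with poles $\phi_s(e_0)$ and $\phi_s(e_1)$. We have $\diam R_s\leq2^{-n}\diam R$. Also $\diam R_s\leq\diam R_{s(j)}$ for all $j<n$, so in each generation only finitely many cells have diameter above a given $\varepsilon>0$. For $\gamma\in\wo^\wo$ let $o_\gamma$ be the point of $\bigcap_nR_{\gamma|n}$. Put
$$K=\bigcup_s\phi_s(T_0)\cup\{o_\gamma:\gamma\in\wo^\wo\},\qquad X=\bigcup_s\phi_s(Y_0)\cup\{o_\gamma:\gamma\in\wo^\wo\}.$$
We say that $X$ is \emph{generated} by the frame. The set $K$ meets $\partial R$ only at the poles, and $T_0$ meets $R_i$ only at the ends of $E_i$. It follows that
\begin{equation}\label{self}
X=Y_0\cup\bigcup_i\phi_i(X),\qquad X\cap T_0=Y_0,\qquad X\cap R_i=\phi_i(X).
\end{equation}
By induction $X\cap\phi_s(T_0)=\phi_s(Y_0)$ for all $s$. In particular these sets are closed in $X$.
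\end{ssection}

\begin{lemma}\label{K}
a) $K$ is compact and $K\setminus X=\bigcup_s\phi_s(T\setminus S)$. So if $S$ is $\borm\xi$, with $\xi\geq2$, then $X$ is $\borm\xi$.

b) If $T$ has area zero then $K$ is nowhere dense.

c) If the frame is vertical then $K$ embeds in $2^\wo\times\I$.
\end{lemma}

\begin{proof}
a) Consider a sequence with infinitely many terms in $\phi_s(K)$. If infinitely many terms lie in $\phi_s(T_0)$, or if the sequence meets infinitely many sets $\phi_{s\cat i}(K)$, it has a cluster point in $\phi_s(T_0)$. Otherwise infinitely many terms lie in a single $\phi_{s\cat i}(K)$. If, starting from $s=\emptyset$, the last case occurs at every step, then some $o_\gamma$ is a cluster point. So $K$ is compact. The formula holds because $T_0\setminus Y_0=T\setminus S$.

b) and c) For each $n$ the set $K$ is covered by the sets $\phi_s(T_0)$ with $|s|<n$ and by the cells of generation $n$. These cells have total area at most $4\cdot2^{-n}$, so in case b) $K$ has area zero. In case c) their projections on the first axis have total length at most $2\cdot2^{-n}$, and the projection of each $\phi_s(T_0)$ is null. So the projection of $K$ is a compact null set, and it embeds in $2^\wo$.
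\end{proof}

For $s\in\wo^n$ let $\ell(s)\in\LL^n$ be the sequence of the walls containing $E_{s(0)},\dots,E_{s(n-1)}$. To any tree $\TT\subset\LL^{<\wo}$ we associate the set
$$F_\TT=X\setminus\bigcup\{\Int R_s:\ell(s)\notin\TT\}.$$
The relation ``$y\in F_\TT$'' is closed in $(\TT,y)$, for $y\in X$. Write $\TT_u=\{u':u\cat u'\in\TT\}$. If $\TT$ is empty then $F_\TT$ consists of the two poles. Otherwise \eqref{self} gives
\begin{equation}\label{rec}
F_\TT=Y_0\cup\bigcup_i\phi_i\bigl(F_{\TT_{\ell(i)}}\bigr).
\end{equation}
Call a nonempty set $\DD\subset\TT$ \emph{blocking} if there is no $u\in\DD$ for which $\{L\in\LL:u\cat L\notin\DD\}$ is a cut.

\begin{theorem}\label{block}
The set $F_\TT$ is zero-dimensional if and only if $\TT$ has no blocking subset.
\end{theorem}

\begin{proof}
Suppose that $\DD\subset\TT$ is blocking and that $F_\TT$ is zero-dimensional. Pick $s$ with $\ell(s)\in\DD$ and a colouring $\chi$ of $F_\TT$ which separates the poles of $R_s$. Then $\chi'=\chi\circ\phi_s$ is a colouring of $Y_0$. Let $N$ be the set of walls containing an edge whose ends are separated by $\chi'$. All vertices of a wall $L\notin N$ have the same colour, and we give this colour to the whole of $L$.

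The function so defined on $S\setminus\bigcup N$ is continuous. Indeed the walls are open; and if points of walls converge to $y\in Y$ then each edge contains only finitely many of them, so the ends of their edges converge to $y$ as well. Hence $N$ is a cut, and since $\DD$ is blocking there is $L\in N$ with $\ell(s)\cat L\in\DD$. In other words there is $i$ such that $\ell(s\cat i)\in\DD$ and $\chi$ separates the poles of $R_{s\cat i}$. Iterating, we get $\gamma\in[s]$ such that $\chi$ separates the poles of $R_{\gamma|n}$ for all large $n$. Both poles converge to $o_\gamma\in F_\TT$, a contradiction.

\smallskip
Suppose now that $\TT$ is nonempty and has no blocking subset. Let $\DD$ be the set of all $u\in\TT$ such that no colouring of $F_{\TT_u}$ separates the poles. We first show that $\DD=\emptyset$. If not, there is $u\in\DD$ such that $N=\{L:u\cat L\notin\DD\}$ is a cut. Take a colouring of $S\setminus\bigcup N$ which separates the poles, restrict it to the closed subset $Y_0\setminus\bigcup N$ of $Y_0$, and extend the restriction to a colouring $\chi$ of $Y_0$. We extend $\chi$ further to each piece $F_{\TT_u}\cap R_i$ of \eqref{rec}:

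-- If the ends of $E_i$ have the same colour, the whole piece gets this colour.

-- If not, the wall $L\supset E_i$ is in $N$. So the piece, which is a copy of $F_{\TT_{u\cat L}}$, has a colouring taking the prescribed values at its poles.

\noindent Every point of a piece has the colour of one of its poles, and $\diam R_i\to0$. Hence we obtain a colouring of $F_{\TT_u}$, and it contradicts $u\in\DD$.

Fix $n\geq1$ and let $Z_n=\bigcup\{\phi_s(Y_0):|s|<n,\ \ell(s)\in\TT\}$, a zero-dimensional set by the sum theorem. The rest of $F_\TT$ is the disjoint union of the sets $F_\TT\cap\Int R_s$ with $|s|=n$ and $\ell(s)\in\TT$. For such an $s$, the set $F_\TT$ meets $\partial R_s$ only at the poles of $R_s$, which lie in $Z_n$; and since $\DD=\emptyset$ there is a continuous retraction of $F_\TT\cap R_s$ onto these two poles. The diameters of the cells of generation $n$ tend to $0$, so these mappings combine into a continuous retraction $g_n:F_\TT\to Z_n$, which moves no point by more than $2^{-n}\diam R$. For $y\in F_\TT$ and large $n$, the preimage of a small clopen neighbourhood of $g_n(y)$ in $Z_n$ is a small clopen neighbourhood of $y$.
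\end{proof}

\begin{corollary}\label{cuts}
The set of all cuts of a frame, viewed as a subset of $2^\LL$, is reducible to $\FF_0(X)$, where $X$ is the space generated by the frame.
\end{corollary}

\begin{proof}
The tree $\TT=(\LL\setminus N)^{<\wo}$ depends continuously on $N$. If $N$ is not a cut then $\TT$ itself is blocking. If $N$ is a cut then no $\DD\subset\TT$ is blocking, because $\{L:u\cat L\notin\DD\}\supset N$ for all $u$. Apply Theorem \ref{block} and Lemma \ref{red}.
\end{proof}

\section{The maximum descriptive class when $X$ is a Borel subset of $2^\wo\times\I$}

We call a mapping into $\wo^\wo$ \emph{l.s.c.} if all its coordinates are lower semicontinuous. The gain over $\Game\bora\xi$ comes from a frame which tests for l.s.c.\ selections. The first lemma, a form of Kuratowski's change of topology (see \cite[22.18]{Ke}), shows what such selections can code.

\begin{lemma}\label{unfold}
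Let $Z=2^\wo\times\wo^\wo$ and let $B\subset Z$ be in $\Lambda_\xi$, with $\xi\geq2$. There are a $\bora\xi$ set $B^*\subset Z\times\wo^\wo$ with projection $B$ and an l.s.c.\ mapping $f:B\to\wo^\wo$ with $\Gr(f)\subset B^*$.
\end{lemma}

\begin{proof}
To a sequence $(C_j)$ of closed subsets of $Z$ associate $g:Z\to\wo^\wo$ as follows. If $z\in C_j$ then $g(z)(j)=0$. Otherwise $g(z)(j)$ is the least $n\geq1$ such that the basic neighbourhood of $z$ of length $n$ misses $C_j$. The condition $g(z)(j)=n$ is closed for $n=0$ and clopen for $n\geq1$, so $g$ is l.s.c.\ and has a closed graph.

For $\eta\geq1$, every $\bora{1+\eta}$ set has the form $g^{-1}(D)$ for some such $g$ and some $D\in\bora\eta$. For $\eta=1$ this holds because $\bigcup_jC_j=\{z:\exists j,\ g(z)(j)=0\}$. For $\eta>1$ the set is a countable union of sets of classes $\borm{1+\eta'}$ with $1\leq\eta'<\eta$, and one interleaves the sequences of closed sets given by the induction hypothesis.

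So we can write $B=g^{-1}(D)\cap\bigcap_k\bigcup_nC_{k,n}$, where $D$ is $\bora\xi$ and the $C_{k,n}$ are closed. Identify $\wo^\wo$ with its square by interleaving, and put
$$B^*=\{(z,y,y'):y=g(z),\ y\in D,\ \forall k\ z\in C_{k,y'(k)}\}.$$
For $z\in B$ let $g'(z)(k)=\min\{n:z\in C_{k,n}\}$. Then $f=(g,g')$ is as required.
\end{proof}

\begin{proposition}\label{select}
Let $W\subset2^\wo\times\wo^\wo\times\wo^\wo$ be $\bora\xi$, with $\xi\geq2$. There are a vertical frame $S$ of class $\borm\xi$ and a continuous mapping $\alpha\mapsto N_\alpha$ from $2^\wo$ to $2^\LL$ such that:

a) If $W(\alpha,\tau)=\emptyset$ for some $\tau$ then $N_\alpha$ is not a cut.

b) If there is an l.s.c.\ mapping $y:\wo^\wo\to\wo^\wo$ with $y(\tau)\in W(\alpha,\tau)$ for all $\tau$, then $N_\alpha$ is a cut.
\end{proposition}

\begin{proof}
With the notation of \ref{scheme} let $P=\theta(\wo^\wo)$ and $Q=\{b_s:s\in\wo^{<\wo}\}$. Both sets are $\Gd$, and $Q$ is a discrete copy of the Kleene--Brouwer order, with maximum $\frac14$. The infimum of any nonempty $Q'\subset Q$ lies in $P\cup Q$. To see this, start from $I_\emptyset$ and pass from $I_s$ to the leftmost $I_{s\cat j}$ meeting $Q'$, as long as there is one. If the process stops at $s$ then $\min Q'=b_s$; if it defines $\beta\in\wo^\wo$ then $\inf Q'=\theta(\beta)$.

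A \emph{node} is a finite sequence $v=(k,\lambda_0,\dots,\lambda_{n-1})$, where $k\in\wo$ and the \emph{letters} $\lambda_j=(\alpha_j,\tau_j,r_j)$ belong to $\{0,1\}\times\wo\times(Q\cup\{-\frac12\})$. Its \emph{level} is $\rho(v)=\max(-\frac12,r_0,\dots,r_{n-1})$. An infinite sequence of the same kind is a \emph{branch}. We write it $z=(k,\alpha,\tau,(r_j))$, and $z|n$ is its initial node with $n$ letters.

Number the letters by integers and replace each integer $m$ by the block $0^m1$. Nodes and branches then become addresses in the middle-thirds construction on $[0,\frac12]$. Let $x_v$ be the midpoint of the interval with address $v$, and let $x_z$ be the point with address $z$. The set of all $x_v$ is discrete and has a null closure. The mapping $z\mapsto x_z$ is an embedding and $x_{z|n}\to x_z$. For each $n$, all nodes $v$ with $x_v$ close enough to $x_z$ extend $z|n$. Finally $x_v\leq3^{-k}$ if $v$ begins with $k$.

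To a node $v$ beginning with $k$ we attach the wall $L_v=\{x_v\}\times J_v$, where
$$J_v=\begin{cases}
\oi{-1+2^{-k-1},\frac14}&\text{if }\rho(v)=-\frac12,\\[2pt]
\oi{\rho(v),\frac14}&\text{if }-\frac12<\rho(v)<\frac14,\\[2pt]
\oi{\frac14,1-2^{-k-1}}&\text{if }\rho(v)=\frac14.
\end{cases}$$
For a branch $z=(k,\alpha,\tau,(r_j))$ with all $r_j<\frac14$ put
$$t(z)=\inf\{q\in Q:\forall j,\ q>r_j\}.$$
Let $Y$ consist of the poles and of all the points $(x_z,t(z))$ for which $t(z)$ is defined and $t(z)\notin\theta\bigl(W(\alpha,\tau)\bigr)$. Both projections of $Y$ are zero-dimensional, and $S=Y\cup\bigcup_vL_v$ is a vertical frame.

The relation ``$t(z)$ is defined and equals $t$'' is $\Gd$, being equivalent to
$$t\in P\cup Q\quad\text{and}\quad\forall q\in Q,\ \bigl(q<t\iff\exists j,\ q\leq r_j\bigr).$$
The remaining condition in the definition of $Y$ reads ``$t\in Q$, or $t\in P$ and $(\alpha,\tau,\theta^{-1}(t))\notin W$''. So $Y$ is $\borm\xi$, and so is $S$, since the union of the walls is open in $T$.

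Let $N_\alpha$ be the set of all $L_v$ such that the sequence $(\alpha_j)$ carried by $v$ is not an initial segment of $\alpha$. It depends continuously on $\alpha$.

\medskip
\noindent\emph{Proof of a).} Suppose that $W(\alpha,\tau)=\emptyset$ and that $\chi$ is a colouring of $S\setminus\bigcup N_\alpha$ with $\chi(e_0)=0$ and $\chi(e_1)=1$. Each remaining wall $L_v$ has a single colour, which we call the colour of $v$. Let $V$ be the set of nodes which begin with $k$ and agree with $\alpha$ and $\tau$. By continuity at the poles we can fix $k$ so large that in $V$ all nodes of level $-\frac12$ have colour $0$ and all nodes of level $\frac14$ have colour $1$.

Say that $r$ is \emph{safe} at $v\in V$ if every $v'\in V$ with $v'\supseteq v$ and $\rho(v')\leq r$ has colour $0$. Then $r$ stays safe at all extensions of $v$. The level $-\frac12$ is always safe and $\frac14$ never is. Let $(q_n)$ list each element of $Q$ infinitely often. Define a branch $z=(k,\alpha,\tau,(r_n))$ inductively by letting $r_n=q_n$ if $q_n$ is safe at $z|n$, and $r_n=-\frac12$ otherwise. Then $\rho(z|n)$ is safe at $z|n$ for all $n$. So all $r_n$ are less than $\frac14$, and all nodes $z|n$ have colour $0$.

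Let $t=t(z)$. Since $W(\alpha,\tau)=\emptyset$ we have $(x_z,t)\in Y$. As $\rho(z|n)\leq t\leq\frac14$, the walls $L_{z|n}$ accumulate at this point, which therefore has colour $0$. Hence there are $n$ and $\varepsilon>0$ such that every $v\in V$ extending $z|n$, for which $J_v$ meets $\oi{t-\varepsilon,t+\varepsilon}$, has colour $0$. Because $t\leq\frac14$, the interval $J_v$ meets $\oi{t-\varepsilon,t+\varepsilon}$ as soon as $\rho(v)<t+\varepsilon$. By the definition of $t(z)$ there is $q\in Q$ with $q<t+\varepsilon$ and $q>r_j$ for all $j$. This $q$ is safe at $z|n$, so $r_j=q$ for some $j\geq n$, a contradiction.

\medskip
\noindent\emph{Proof of b).} The real function $\psi=\theta\circ y$ is lower semicontinuous. Indeed for $\tau'$ near $\tau$ the first $n$ coordinates of $y(\tau')$ are at least those of $y(\tau)$, whence $\psi(\tau')\geq a_{y(\tau)|n}\geq\psi(\tau)-2^{-n}$.

Call a node $v$ \emph{low} if $\rho(v)<\psi(\tau')$ for every $\tau'$ extending the sequence $(\tau_j)$ carried by $v$. Give a wall $L_v\notin N_\alpha$ the colour $0$ if $v$ and all its initial nodes are low, and the colour $1$ otherwise. Nodes of level $-\frac12$ get colour $0$ and nodes of level $\frac14$ get colour $1$. So near $e_j$ there are only walls of colour $j$. We check that any other point $(x_z,t)$ of $Y$, with $z=(k,\alpha',\tau,(r_j))$, also has a neighbourhood meeting walls of at most one colour.

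This is clear if $\alpha'\neq\alpha$, or if some $z|n$ is not low. Otherwise $r_j<\psi(\tau)$ for all $j$. Since $\psi(\tau)=\inf_nb_{y(\tau)|n}$, we get $t=t(z)\leq\psi(\tau)$. Equality is excluded because $y(\tau)\in W(\alpha,\tau)$. So we can choose $t'>t$ and $n$ such that $\psi>t'$ on $[\tau|n]$. If $v$ extends $z|n$ and $J_v$ has a point below $t'$, then $\rho(v)<t'$, so $v$ and all its initial nodes are low. Hence only walls of colour $0$ come near $(x_z,t)$.

For $j=0,1$ let $Y^j$ consist of $e_j$ and of the points of $Y$ in the closure of the union of the walls of colour $j$. We have shown that these closed subsets of $Y$ are disjoint. Take a colouring of $Y$ equal to $j$ on $Y^j$. Together with the colours of the walls, it gives a colouring of $S\setminus\bigcup N_\alpha$ which separates the poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.b)]
Let $B\subset2^\wo\times\wo^\wo$ be a set in $\Lambda_\xi$ such that $\Game B$ is $\Game\Lambda_\xi$-complete, and take $B^*$ and $f$ from Lemma \ref{unfold}. Coding pairs by interleaving, apply Proposition \ref{select} to the $\bora\xi$ set
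$$W=\{(\alpha,\tau,(\gamma,y)):\text{Player II follows }\tau\text{ in the run }\gamma,\text{ and }(\alpha,\gamma,y)\in B^*\}.$$

-- If $\alpha\notin\Game B$ then by Borel determinacy Player II has a winning strategy $\tau$ in $\bG_{B(\alpha)}$, and $W(\alpha,\tau)=\emptyset$.

-- If $\alpha\in\Game B$ and $\sigma$ is winning for Player I, then $\tau\mapsto\bigl(\sigma\star\tau,f(\alpha,\sigma\star\tau)\bigr)$ is l.s.c.\ and takes its value in $W(\alpha,\tau)$.

\noindent So $\alpha\in\Game B$ if and only if $N_\alpha$ is a cut. By Lemma \ref{K} the space $X$ generated by the frame is homeomorphic to a $\borm\xi$ subset of $2^\wo\times\I$. By Corollary \ref{cuts} the set $\FF_0(X)$ is $\Game\Lambda_\xi$-hard, and by part a) it is complete.
\end{proof}

\section{When $\FF_0(X)$ is defined by $\bora2$ games}

\begin{ssection}\label{marks}{\bf Marked positions:}
Let $Z$ be Polish and let $B\subset Z\times\wo^\wo$ be $\bora2$. There is a Borel mapping $z\mapsto\MM_z\subset\wo^{<\wo}$, continuous if $Z=2^\wo$, such that
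$$(z,\gamma)\in B\iff\gamma|n\in\MM_z\text{ for only finitely many }n.$$
Indeed write the complement of $B$ as a decreasing intersection of open sets $O_k$, and fix a basis $(U_j)$ of $Z$, clopen if $Z=2^\wo$. For a position $p$ count the $k<|p|$ such that $z\in U_j$ and $U_j\times[p]\subset O_k$ for some $j<|p|$. Put $p$ in $\MM_z$ when this number is larger for $p$ than for its predecessor.

Given $\MM\subset\wo^{<\wo}$, a position $p$ and a strategy $\sigma$, let $\MM(p,\sigma)$ be the set of all $p'\in\MM$ which properly extend $p$ and in which Player I follows $\sigma$ from $p$ on. Call a set $\WW$ of positions \emph{$\MM$-closed} if it contains every $p$ such that $\MM(p,\sigma)\subset\WW$ for some $\sigma$. The next lemma is the classical analysis of $\bora2$ games, which goes back to Wolfe \cite{Wo}.
\end{ssection}

\begin{lemma}\label{wolfe}
a) The positions from which Player I wins $\bG_{B(z)}$ form the least $\MM_z$-closed set.

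b) If at each position Player I is restricted to a fixed finite nonempty set of moves, then the set of all $z$ for which he wins is $\ca$.
\end{lemma}

\begin{proof}
a) If all positions in $\MM_z(p,\sigma)$ are winning, Player I wins from $p$ by following $\sigma$ until one of them is reached. So the set of winning positions is $\MM_z$-closed. Now let $\WW$ be $\MM_z$-closed, let $p\notin\WW$, and let $\sigma$ be any strategy. There is $p'\in\MM_z(p,\sigma)\setminus\WW$, then $p''\in\MM_z(p',\sigma)\setminus\WW$, and so on. The resulting run shows that $\sigma$ does not win from $p$.

b) Part a) holds for the restricted game with the same proof. The strategies of Player I now form a compact set, so ``$\exists\sigma,\ \MM(p,\sigma)\subset\WW$'' is a closed condition on $(\MM,\WW)$. Hence ``every $\MM_z$-closed set contains the empty position'' is a $\ca$ condition on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{erdos}]
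By \cite[5.8]{DS} the set $\FF_0(\mathfrak E)$ is $\ca$-hard. All admissible topologies have the same Borel sets, so it suffices to prove that it is $\ca$ for one of them. Identify $(\{0\}\cup\{1/k:k\geq1\})^\wo$, with the product topology, to $2^\wo$. The function $\varphi(x)=(1+\|x\|_2)^{-1}$, equal to $0$ outside $\ell^2$, is upper semicontinuous. Convergence in $\ell^2$ amounts to convergence of the coordinates and of the norms. So $\mathfrak E$ is homeomorphic to $X=\Gr(\varphi)\setminus(2^\wo\times\{0\})$, and we take $\hat X=2^\wo\times\I$.

For $K\in\KK(\hat X)$ the sum theorem shows that $K\cap X$ is zero-dimensional if and only if $K\cap\Gr(\varphi)$ is. Fix a rational interval $J$. Consider the game in which Player I plays decreasing intervals $J_n$, with endpoints as in a dyadic barrier in $J$, while Player II plays $x\in2^\wo$ and wins if
$$(x,\varphi(x))\in K\quad\text{and}\quad\forall n,\ \varphi(x)\in J_n.$$
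Player I wins if and only if $K\cap\Gr(\varphi)$ has a dyadic barrier in $J$. He has finitely many choices at each move, and the displayed condition is $\Gd$ because $\varphi$ is of the first Baire class. We conclude by Lemmas \ref{barrier} and \ref{wolfe}.b).
\end{proof}

\begin{theorem}\label{rim}
If $X$ is a $\Gd$ subset of a compact space $K$ and $K\setminus X$ is zero-dimensional, then $\FF_0(X)$ is in $\Game\bora2$.
\end{theorem}

\begin{proof}
Fix a metric on $K$ and a countable basis $\mathcal O$ which contains $\emptyset$ and is closed under finite unions. Let $\CC$ be the countable lattice generated by the closures of the members of $\mathcal O$. For $F\in\FF(X)$ and disjoint $A_0,B_0\in\CC$ consider the following game, where $C_0=K$. In round $n$ Player I plays:

-- disjoint sets $A_{n+1}\supset A_n$ and $B_{n+1}\supset B_n$ in $\CC$, and a set $O_n\in\mathcal O$;

-- a finite family $\CC_n\subset\CC$ of pairwise disjoint nonempty subsets of $C_n$, of diameter at most $2^{-n}$, with $C_n\subset A_{n+1}\cup B_{n+1}\cup O_n\cup\bigcup\CC_n$.

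\noindent If $\CC_n$ is empty the game stops; otherwise Player II picks $C_{n+1}\in\CC_n$. Player I wins if he obeys the rules, all the $O_n$ miss $F$, and either the game stops or the point of $\bigcap_nC_n$ is not in $X$. This is a $\bora2$ condition on $F$ and the run. So it suffices to show that $F$ is zero-dimensional if and only if Player I wins for all pairs $(A_0,B_0)$.

Let $F$ be zero-dimensional and take disjoint open sets $U\supset A_0$ and $V\supset B_0$ covering $F$. The compact set $L=\overline F\setminus(U\cup V)$ lies in $K\setminus X$, so it is zero-dimensional. In round $n$ Player I covers $L\cap C_n$ by the interiors of finitely many small, pairwise disjoint members of $\CC$, each meeting $L\cap C_n$. He lets $\CC_n$ consist of their traces on $C_n$. The part of $C_n$ outside these interiors is a compact subset of $U\cup V\cup(K\setminus\overline F)$, and he covers it by sets $A_{n+1}\subset U$, $B_{n+1}\subset V$ and $O_n\subset K\setminus\overline F$. If the game does not stop, the limit point is in $L$. So he wins.

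Conversely fix a winning strategy for Player I. For a position $p$ consistent with it, at which he has to move, let $C_p$ be the current set $C_n$ and let $A_p,B_p$ be the two sets in his answer. Put $A=\bigcup_p(A_p\cap C_p)$ and $B=\bigcup_p(B_p\cap C_p)$. The sets $C_p$ of incomparable positions are disjoint, while $A_p$ and $B_p$ increase along each run. So $A\cup A_0$ and $B\cup B_0$ are disjoint. Let $y\in F$. Since no run converges to $y$, there is $n$ such that $y$ is in none of the finitely many $C_p$ of round $n$. A neighbourhood of $y$ in $F$ is then covered by the finitely many compact sets $A_p\cap C_p$ and $B_p\cap C_p$ of earlier rounds. It follows that $A\cap F$ is clopen in $F$, contains $A_0\cap F$ and misses $B_0$. If this holds for all pairs $(A_0,B_0)$ then $F$ is zero-dimensional.
\end{proof}

\section{Two Polish subspaces of the plane}

\begin{ssection}{\bf A maze:}
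Let $x_n=2^{-n-1}$. With the notation of \ref{scheme}, put for $s\in\wo^n$
\begin{align*}
A_s&=\oc{0,x_n}\times\{a_s\},&B_s&=\oc{0,x_n}\times\{b_s\},\\
C_s&=\oc{0,x_{n+1}}\times\{c_s\},&V_s&=\{x_{n+1}\}\times I_s.
\end{align*}
Think of $A_s$ and $B_s$ as the sides of a corridor, which is barred by $V_s$. Let $M$ be the union of all these segments, of the segment from $e_0$ to $(x_0,a_\emptyset)$, and of the segment from $e_1$ to $(x_0,b_\emptyset)$. The closure of $M$ adds only points of abscissa $0$.

Remove from $M$ the poles, the segments $C_s$, and the points $(x_k,a_s)$ and $(x_k,b_s)$ for $k\geq|s|$. The components of the remaining set are open segments, and by the last sentence of \ref{scheme} they are relatively open in $\overline M$. We take them as walls. Among them are the \emph{doors}
$$D_s=\{x_{|s|}\}\times\oi{a_s,b_s}\qquad(s\neq\emptyset).$$
Let $M'$ be obtained from $M$ by deleting from each $C_s$ the points with a rational abscissa less than $x_{|s|+1}$. Then $M'$ is $\Gd$, it contains all the sets $A_s,B_s,V_s$, and by the sum theorem its part outside the walls is zero-dimensional.
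\end{ssection}

\begin{lemma}\label{maze}
a) For $\beta\in\wo^\wo$ the line $\R\times\{\theta(\beta)\}$ separates the poles and meets $M$ only in the doors $D_{\beta|n}$.

b) Let $N$ be a set of doors and let $\chi$ be a colouring of $M'\setminus\bigcup N$ which separates the poles. Then there is $\beta\in\wo^\wo$ such that, for all $n\geq1$, the door $D_{\beta|n}$ is in $N$ and the sides $A_{\beta|n}$ and $B_{\beta|n}$ have different colours.
\end{lemma}

\begin{proof}
Part a) is clear. In b), $\chi$ is constant on each side, and $A_\emptyset$ and $B_\emptyset$ have the colours of the two poles. Suppose that $A_s$ and $B_s$ have different colours. Then $\chi$ separates the ends of $V_s$, and it is uniformly continuous on the compact set $V_s\setminus\bigcup N$. So it separates the ends of some door $D_{s\cat j}\in N$, since otherwise it would extend to a colouring of the segment $V_s$. These ends lie on $A_{s\cat j}$ and $B_{s\cat j}$, and we get $\beta$ by induction.
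\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
The upper bound is given by Theorem \ref{rim}. Since $\I^2\setminus\Q^2$ embeds as a closed subset of $\I^n\setminus\Q^n$, we only have to prove hardness for $n=2$.

Define $\kappa$ on $M$ as the identity on the two segments issued from the poles, and by $\kappa(x,y)=(x,2xy)$ elsewhere. It is a homeomorphism onto its image and maps walls to segments. Then $S=\kappa(M')$ is a frame with closure $T=\kappa(M)\cup\{(0,0)\}$; we keep the same names for its walls. The set $T\setminus S$ is countable and $T$ has area zero. By Lemma \ref{K} the space $X$ generated by $S$ is co-countable in a nowhere dense compact set $K$, which we move into the open square $G=\Int\I^2$. The set $(K\setminus X)\cup\bigl((\Q^2\cap G)\setminus K\bigr)$ is countable and dense in $G$. Any two countable dense subsets of the plane are equivalent under a homeomorphism (see \cite{Be}), so some homeomorphism $h$ of $G$ maps this set onto $\Q^2\cap G$. Then $h(X)=h(K)\setminus\Q^2$ is closed in $\I^2\setminus\Q^2$. It remains to show that $\FF_0(X)$ is $\Game\bora2$-hard.

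Let $B\subset2^\wo\times\wo^\wo$ be $\bora2$ and let $\MM_\alpha$ be as in \ref{marks}. Whether $p_n\in\MM_\alpha(p,\sigma)$ depends only on $\sigma|n$, so this statement makes sense with $s\in\wo^n$ in place of $\sigma$. We define a tree $\TT_\alpha\subset\LL^{<\wo}$ whose nodes are labelled by positions. The root has the empty position as label. If $u\in\TT_\alpha$ has label $p$ then:

-- for a wall $L$ which is not a door, $u\cat L$ is in $\TT_\alpha$ and has the empty label;

-- for $s\in\wo^n$ with $n\geq1$, the sequence $u\cat D_s$ is in $\TT_\alpha$ if and only if $p_n\in\MM_\alpha(p,s)$, and its label is then $p_n$.

\noindent The mapping $\alpha\mapsto\TT_\alpha$ is continuous. By Theorem \ref{block} and Lemma \ref{red} it suffices to prove that $\alpha\in\Game B$ if and only if $\TT_\alpha$ has no blocking subset. Let $\WW$ be the set of positions from which Player I wins $\bG_{B(\alpha)}$.

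\smallskip
Suppose $\alpha\notin\Game B$, and let $\DD$ be the set of nodes whose label is not in $\WW$. It contains all nodes with the empty label. So for $u\in\DD$, with label $p$, the set $N=\{L:u\cat L\notin\DD\}$ consists of doors. If it were a cut, Lemma \ref{maze}.b) would give $\sigma\in\wo^\wo$ with $D_{\sigma|n}\in N$ for all $n\geq1$. This means that $\MM_\alpha(p,\sigma)\subset\WW$. As $\WW$ is $\MM_\alpha$-closed we would get $p\in\WW$, which is false. Hence $\DD$ is blocking.

\smallskip
Suppose $\alpha\in\Game B$ and that $\DD\subset\TT_\alpha$ is blocking. Let $\WW'$ be the set of positions which label no member of $\DD$. If $u\in\DD$ has label $p$ and $\MM_\alpha(p,\sigma)\subset\WW'$, then no $u\cat D_{\sigma|n}$ is in $\DD$. This is impossible, since the doors $D_{\sigma|n}$ form a cut by Lemma \ref{maze}.a). So $\WW'$ is $\MM_\alpha$-closed, and by Lemma \ref{wolfe} it contains the empty position. Let $L_0$ be the wall ending at $e_0$. For any $u\in\DD$ the node $u\cat L_0$ has the empty label, so it is not in $\DD$. But $\{L_0\}$ is a cut, a contradiction.
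\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Let $A\subset2^\wo$ be $\pca$-complete. There is a closed set $H\subset\wo^\wo\times\wo^\wo$ such that
$$\alpha\in A\iff\exists\beta,\ \bigl(H(\beta)=\emptyset\ \text{ and }\ \forall j,\ \beta(2j)=\alpha(j)\bigr).$$
This time we prolong the corridors of the maze and put obstacles at their far ends. Let
\begin{gather*}
G=\{(\theta(\gamma)-\tfrac14,\theta(\beta)):(\beta,\gamma)\in H\},\\
S=M'\cup G\cup\bigcup_s\bigl(\oc{-\tfrac12,0}\times\{a_s,b_s\}\bigr).
\end{gather*}
With the additional walls $\oi{-\frac12,0}\times\{a_s\}$ and $\oi{-\frac12,0}\times\{b_s\}$, the set $S$ is a frame. It is the union of three $\Gd$ sets, so the space $X\subset\R^2$ which it generates is Polish. Let $N_\alpha$ be the set of doors $D_s$ such that $s(2j)=\alpha(j)$ whenever $2j<|s|$.

If $\beta$ witnesses that $\alpha\in A$ then the line $\R\times\{\theta(\beta)\}$ misses $S\setminus\bigcup N_\alpha$, so $N_\alpha$ is a cut. Conversely let $\chi$ be a colouring of $S\setminus\bigcup N_\alpha$ which separates the poles, and take $\beta$ as in Lemma \ref{maze}.b). Then $\beta(2j)=\alpha(j)$ for all $j$. The prolonged sides $A_{\beta|n}$ and $B_{\beta|n}$ have different colours, and both accumulate at any point of $G$ with ordinate $\theta(\beta)$. By continuity there is no such point. So $H(\beta)=\emptyset$ and $\alpha\in A$.

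By Corollary \ref{cuts} the set $\FF_0(X)$ is $\pca$-hard. It is $\pca$, as for every analytic space, by \cite[Proposition 6.1]{DS}.
\end{proof}

\end{document}
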